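\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vx}{vx}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Induction of indecomposable $0$-Hecke modules]{Induction of indecomposable $0$-Hecke modules and the skew dual immaculate functions}
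\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose into indecomposables the $0$-Hecke modules for skew dual immaculate functions and for products of dual immaculate functions. We do so with a rule that decomposes the module induced from any indecomposable module of a parabolic subalgebra, for every finite Coxeter group and every field. The rule also proves a conjecture of Kim, Lee and Oh.
\end{abstract}

\maketitle

\section{Introduction}

Every finite dimensional module for the $0$-Hecke algebra $H_n(0)$ has a quasi-symmetric function as its characteristic, and induction of modules corresponds to multiplication of functions \cite{DKLT}. Since $H_n(0)$ is not semisimple in general, the characteristic does not tell us how a module splits. Berg, Bergeron, Saliola, Serrano and Zabrocki \cite{BBSSZ2} proved that each dual immaculate function $\fS^*_\alpha$ of \cite{BBSSZ1} is the characteristic of an indecomposable module $\cV_\alpha$ with a basis of tableaux.

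The projective cover of $\cV_\alpha$ was later found in \cite{CKNO1}, and its minimal presentations in \cite{CKNO2}. Bardwell and Searles \cite{BS} proved the indecomposability of $\cV_\alpha$ and of related modules uniformly, by viewing them as quotients or submodules of indecomposable projectives. This argument does not reach general skew shapes. Skew modules $\cV_{\alpha/\beta}$ were constructed and shown to be cyclic in \cite{LOPSWW}, but to our knowledge their decomposition has not been determined. Kim, Lee and Oh met the same question for disconnected skew Young diagrams, and conjectured the answer \cite[Conjecture 7.5]{KLO}. In both cases the modules are induced from modules that need not be projective, whereas the decomposition rules of Norton \cite{N} and Huang \cite{Hua} concern projective modules.

Our main result, Theorem \ref{thm:main}, decomposes every induced module. We attach to each indecomposable module a set of simple reflections, its \emph{vertex}. Inducing the module produces exactly $2^r$ pairwise non-isomorphic indecomposable summands, where $r$ is the number of new simple reflections that commute with the vertex, and we identify these summands. It follows that
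\[ \cV_{\alpha^{1}}\boxtimes\cdots\boxtimes\cV_{\alpha^{k}},\qquad\text{of characteristic }\fS^*_{\alpha^1}\cdots\fS^*_{\alpha^k}, \]
is indecomposable if and only if no two consecutive $\alpha^i$ are hooks. The case $k=1$ is the theorem of \cite{BBSSZ2}. We then decompose $\cV_{\alpha/\beta}$ (Theorem \ref{thm:skew}), prove the conjecture of Kim, Lee and Oh (Theorem \ref{thm:young}), and count the summands for the three other actions on skew immaculate tableaux (Theorem \ref{thm:sorting} and Remark \ref{rem:dual}). For arbitrary weak Bruhat interval modules we reduce indecomposability to the connected case (Theorem \ref{thm:interval}), which we leave open.

Vertices, and the use of Mackey's formula to study them, go back to Green \cite{Gr}. For Hecke algebras with a nonzero parameter see \cite{Du, Wh} and the references there. At $q=0$ we also replace a product of generators by its idempotent power, a standard device for $\mathcal J$-trivial monoids \cite{DHST}.

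\section{Prerequisites}

We work over an arbitrary field $\Bbbk$. All modules are finite dimensional left modules.

\subsection{Coxeter groups}

Let $(W,S)$ be a finite Coxeter system. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, let $w_J$ be its longest element, and put
\[ J^\perp=\{s\in S\setminus J : st=ts \text{ for all } t\in J\}. \]
Thus $K\subseteq J^\perp$ if and only if $J\subseteq K^\perp$. The \emph{support} $\supp(w)$ is the set of generators in any reduced word for $w$. We write $s^d=d^{-1}sd$.

For $J,K\subseteq S$, let $\cD_{JK}$ be the set of shortest representatives of the double cosets $W_JdW_K$. For $d\in\cD_{JK}$ put $J_d=\{s\in J: s^d\in K\}$. Each element of $W_JdW_K$ is uniquely a product $udv$, with $u$ a shortest coset representative for $W_J/W_{J_d}$ and $v\in W_K$, and the lengths of the three factors add \cite[Section 2.1]{GP}.

\begin{Lemma}\label{lem:cox}
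Let $d\in W$ have support $D$, and suppose that $s$ and $t=s^d$ both lie in $S$. Then either $s,t\in D$, or $s=t\in D^\perp$.
\end{Lemma}

\begin{proof}
Suppose that $s\notin D$; the case $t\notin D$ follows on replacing $d$ by $d^{-1}$. Since $s=dtd^{-1}\in W_{D\cup\{t\}}$, we have $s=t$. Write $e_r$ for the simple root of $r\in S$. As $d$ commutes with $s$, we have $de_s=\pm e_s$. The sign is $+$, because $de_s-e_s$ is in the span of the $e_r$ with $r\in D$. Now $(-e_s,e_r)\geq 0$ for all $r\in D$. By \cite[Theorem 1.12]{Hum}, the stabilizer of $-e_s$ in $W_D$ is therefore generated by those $r\in D$ with $(e_s,e_r)=0$. It contains $d$, so every $r\in D$ has this property and commutes with $s$.
\end{proof}

\subsection{The $0$-Hecke algebra}

The algebra $H=H_S$ is generated by idempotents $\pi_s$, $s\in S$, subject to the braid relations. It has the basis $\{\pi_w: w\in W\}$ obtained from reduced words. The $\pi_s$ with $s\in J$ generate the subalgebra $H_J$, and $\Ind_J^KX=H_K\otimes_{H_J}X$ for $J\subseteq K$. The element $\pi_{w_J}$ is idempotent, and $\pi_s\pi_{w_J}=\pi_{w_J}=\pi_{w_J}\pi_s$ for $s\in J$.

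We use the following results of Norton \cite{N}. The simple $H$-modules are the one dimensional modules $L_E$, $E\subseteq S$, where $\pi_s$ acts as $1$ for $s\in E$ and as $0$ otherwise. If $P_E$ is the projective cover of $L_E$, then $H\cong\bigoplus_E P_E$, and $\dim P_E$ is the number of elements of $W$ with right descent set $E$. Since $\rad H$ is the common annihilator of the $L_E$,
\begin{equation}\label{eq:rad}
 a-\pi_{w_D}\in\rad H\quad\text{if $a$ is a product of generators involving exactly those in $D$.}
\end{equation}

The span of the $\pi_w$ with $w\in W_JdW_K$ is an $(H_J,H_K)$-subbimodule of $H$. It is free over $H_K$ on the elements $\pi_u\pi_d$, with $u$ as above. Moreover $\pi_s\pi_d=\pi_d\pi_{s^d}$ for $s\in J_d$. For an $H_K$-module $Y$ this gives Mackey's formula, as a direct sum:
\begin{equation}\label{eq:mackey}
 \Res_J\Ind_K^SY\cong\bigoplus_{d\in\cD_{JK}}\Ind_{J_d}^J{}^dY .
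\end{equation}
Here ${}^dY$ is $Y$ with $\pi_s$ acting as $\pi_{s^d}$, and $h\otimes y$ in the summand indexed by $d$ corresponds to $h\pi_d\otimes y$ on the left.

For $V\subseteq S$ and $G\subseteq S\setminus V$, define $\epsilon_G\colon H\to H_V$ by fixing $\pi_s$ for $s\in V$, and sending $\pi_s$ to $1$ for $s\in G$ and to $0$ otherwise. This respects the braid relations, since a scalar idempotent commutes with everything. It yields an additive functor
\[ \Phi_{V,G}M=H_V\otimes_H M, \]
the largest quotient of $M$ on which $H$ acts through $\epsilon_G$. For an $H_J$-module $X$, associativity of the tensor product gives
\begin{equation}\label{eq:phiind}
 \Phi_{V,G}\Ind_J^SX\cong
 \begin{cases}
 \Ind_J^VX & \text{if } J\subseteq V;\\
 \Phi_{V,G\cap J}X & \text{if } J\supseteq V,
 \end{cases}
\end{equation}
where the last functor is the one defined for $H_J$.

\subsection{Split epimorphisms}

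Besides the Krull--Schmidt theorem, we need two standard facts about a split epimorphism $g\colon N\to M$.
\begin{enumerate}
\item[(S1)] If $M$ is indecomposable and $N=\bigoplus_i N_i$, then the restriction of $g$ to some $N_i$ is a split epimorphism. This holds because $\End(M)$ is local.
\item[(S2)] If $g'\colon N\to M$ is a homomorphism and $g-g'$ has image in $\rad M$, then $g'$ is a split epimorphism. Indeed, if $g\sigma=1$, then $g'\sigma$ is surjective by Nakayama's lemma, and hence invertible.
\end{enumerate}

\subsection{Compositions and words}\label{sec:words}

For the symmetric group we write $H=H_n(0)$ and $\pi_i=\pi_{s_i}$. A composition $\alpha=[\alpha_1,\dots,\alpha_\ell]$ of $n$ determines the set $\cS(\alpha)$ of its proper partial sums. We put $L_\alpha=L_E$ and $P_\alpha=P_E$ for $E=\{s_i: i\notin\cS(\alpha)\}$. We call $\alpha$ a \emph{hook} if $\ell\geq1$ and $\alpha_j=1$ for all $j\geq2$. The \emph{induction product} $M\boxtimes N$ is the module induced from $M\otimes N$ along $H_m(0)\otimes H_n(0)\subseteq H_{m+n}(0)$.

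Following \cite{BBSSZ2}, let $\cM_\alpha$ have as a basis the words with $\alpha_j$ letters equal to $j$, with the action
\[ \pi_iw=\begin{cases} s_i(w) & \text{if } w_i<w_{i+1};\\ w&\text{otherwise},\end{cases} \]
where $s_i$ exchanges the letters in positions $i$ and $i+1$. It is generated by $1^{\alpha_1}2^{\alpha_2}\cdots\ell^{\alpha_\ell}$.

There is an isomorphism $\cM_\alpha\boxtimes\cM_\beta\to\cM_{\alpha\cdot\beta}$, where $\alpha\cdot\beta$ is the concatenation. It sends $\pi_u\otimes w\otimes w'$ to $\pi_u(ww')$, after the letters of $w'$ have been raised by $\ell(\alpha)$. As $u$ runs over the shortest coset representatives, these are the shuffles of $w$ and $w'$. Induction is exact, so we obtain the \emph{shuffle rule}: the induction product of two subquotients with bases of words is the subquotient whose basis consists of the shuffles of those words.

\subsection{Skew immaculate tableaux}\label{sec:skew}

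We draw diagrams with the first row on top. Let $\beta\subseteq\alpha$ be compositions with $n=|\alpha|-|\beta|\geq1$. A \emph{standard immaculate tableau} of shape $\alpha/\beta$ is a filling of the cells of $\alpha$ outside $\beta$ by $1,\dots,n$ that increases along each row and down the first column of $\alpha$. We identify a tableau with the word $w$ in which $w_i$ is the row containing $i$. The condition then says that the first occurrences of $\ell(\beta)+1,\dots,\ell(\alpha)$ come in increasing order. For $\beta=\emptyset$ these are the \emph{$\mathcal Y$-words} of \cite{BBSSZ2}.

The other words of the same content span a submodule, and the quotient is $\cV_{\alpha/\beta}$. Its characteristic is the skew dual immaculate function $\fS^*_{\alpha/\beta}$ \cite{BBSSZ2, LOPSWW}. Throughout, $a=[a_1,\dots,a_p]$ lists the nonzero differences $\alpha_j-\beta_j$ for $j\leq\ell(\beta)$, and $\gamma=[\alpha_{\ell(\beta)+1},\dots,\alpha_{\ell(\alpha)}]$. By the shuffle rule,
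\begin{equation}\label{eq:skewprod}
 \cV_{\alpha/\beta}\cong L_{[a_1]}\boxtimes\cdots\boxtimes L_{[a_p]}\boxtimes\cV_\gamma .
\end{equation}

\section{Induction of indecomposable modules}

In this section we define vertices and prove the decomposition rule.

\subsection{Vertices}

An $H$-module $M$ is \emph{$J$-projective} if it is a direct summand of a module induced from $H_J$. Every homomorphism from such an induced module to $M$ factors through the multiplication map $H\otimes_{H_J}M\to M$. Hence $M$ is $J$-projective exactly when this map splits. A $J$-projective module is $K$-projective for all $K\supseteq J$.

The next lemma is the key step. It will be applied to the summands in \eqref{eq:mackey}.

\begin{Lemma}\label{lem:key}
Let $U\subseteq R\subseteq S$ and let $M$ be an $H_R$-module. Let $d\in W$ have support $D$ and satisfy $s^d\in R$ for all $s\in U$. Let $b$ be a product of generators involving exactly those in $D\cap R$. If
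\[ g\colon\Ind_U^R{}^dM\to M,\qquad h\otimes m\mapsto hbm, \]
is well defined and is a split epimorphism, then $M$ is $(U\cap D^\perp)$-projective.
\end{Lemma}

\begin{proof}
Put $e=\pi_{w_{D\cap R}}$, $U'=U\cap D$ and $U''=U\cap D^\perp$. By Lemma \ref{lem:cox}, $U$ is the disjoint union of $U'$ and $U''$. For $s\in U'$ both $s$ and $s^d$ lie in $D\cap R$, so $\pi_se=e=e\pi_{s^d}$. For $s\in U''$ we have $s^d=s$ and $\pi_se=e\pi_s$. Thus $m\mapsto em$ is an $H_U$-homomorphism ${}^dM\to M$ with image $eM$. It gives a homomorphism
\[ g'\colon\Ind_U^R{}^dM\to M,\qquad h\otimes m\mapsto hem, \]
which factors through $\Ind_U^R(eM)$. By \eqref{eq:rad} and (S2), $g'$ is a split epimorphism. So $M$ is a summand of $\Ind_U^R(eM)$.

We have $H_U=H_{U'}\otimes H_{U''}$, and the generators of $H_{U'}$ act as the identity on $eM$. They also act as the identity on the direct summand $\Bbbk\pi_{w_{U'}}$ of $H_{U'}$. Hence $eM\cong\Bbbk\pi_{w_{U'}}\otimes eM$ is a summand of $H_{U'}\otimes eM=\Ind_{U''}^U(eM)$, and the lemma follows.
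\end{proof}

\begin{Proposition}
An indecomposable $H$-module that is $J$-projective and $K$-projective is $(J\cap K)$-projective.
\end{Proposition}

\begin{proof}
Call the module $M$. Both multiplication maps in
\[ H\otimes_{H_J}H\otimes_{H_K}M\to H\otimes_{H_J}M\to M \]
are split epimorphisms. By \eqref{eq:mackey}, the first module is the direct sum of the $\Ind_{J_d}^S{}^dM$ for $d\in\cD_{JK}$, and on this summand the composite is $h\otimes m\mapsto h\pi_dm$. By (S1), one of these maps is a split epimorphism. Lemma \ref{lem:key} shows that $M$ is $(J_d\cap D^\perp)$-projective, where $D=\supp(d)$. Each $s\in J_d\cap D^\perp$ satisfies $s=s^d\in K$, so this set lies in $J\cap K$.
\end{proof}

\begin{Definition}
The \emph{vertex} $\vx(M)$ of an indecomposable $H$-module $M$ is the smallest $J\subseteq S$ for which $M$ is $J$-projective. We call $M$ \emph{full} if $\vx(M)=S$.
\end{Definition}

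The vertex is thus an actual subset of $S$, with no conjugacy involved. It is empty exactly when $M$ is projective.

\subsection{The decomposition rule}

Let $V\subseteq S$, let $Y$ be a full indecomposable $H_V$-module, and let $E\subseteq V^\perp$. Since $H_{V\cup V^\perp}=H_V\otimes H_{V^\perp}$, we may define
\[ I_S(V,Y,E)=\Ind_{V\cup V^\perp}^S\,(Y\otimes P_E), \]
where $P_E$ is the indecomposable projective $H_{V^\perp}$-module indexed by $E$. For $V\subseteq J$ and $E\subseteq V^\perp\cap J$, the same construction inside $W_J$ gives an $H_J$-module $I_J(V,Y,E)$.

\begin{Theorem}\label{thm:main}
Let $(W,S)$ be a finite Coxeter system and $\Bbbk$ a field.
\begin{enumerate}
\item The module $I_S(V,Y,E)$ is indecomposable with vertex $V$. Every indecomposable $H$-module is isomorphic to one of this form, and it determines $V$, $E$ and the isomorphism class of $Y$.
\item For every $J\supseteq V$ and $E\subseteq V^\perp\cap J$,
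\[ \Ind_J^S\,I_J(V,Y,E)\cong\bigoplus_{F\subseteq V^\perp\setminus J}I_S(V,Y,E\cup F). \]
\end{enumerate}
In particular, if $X$ is any indecomposable $H_J$-module, then $\Ind_J^SX$ is a direct sum of exactly $2^{|\vx(X)^\perp\setminus J|}$ pairwise non-isomorphic indecomposable modules.
\end{Theorem}

The case $V=\emptyset$ is the known rule for projective modules \cite{N, Hua}.

For the proof, fix $V$ and $Y$, and abbreviate $I(E)=I_S(V,Y,E)$ and $\Phi_G=\Phi_{V,G}$. Inducing in two steps gives
\begin{equation}\label{eq:N}
 N:=\Ind_V^SY\cong\bigoplus_{E\subseteq V^\perp}I(E).
\end{equation}
Since $P_E$ has the simple top $L_E$, equation \eqref{eq:phiind} gives
\begin{equation}\label{eq:phiI}
 \Phi_GI(E)\cong\begin{cases}Y&\text{if } G\cap V^\perp=E;\\ 0&\text{otherwise}.\end{cases}
\end{equation}
We first show that no summand of $N$ can detect the part of $G$ outside $V^\perp$.

\begin{Lemma}\label{lem:blind}
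Let $Z$ be a direct summand of $N$ and let $G\subseteq S\setminus V$. Then $\Phi_GZ\neq0$ if and only if $\Phi_{G\cap V^\perp}Z\neq0$.
\end{Lemma}

\begin{proof}
Let $f\in\End(N)$ be an idempotent with image $Z$. Identify $\Phi_GN$ with $Y$ through the map $q_G\colon N\to Y$, $h\otimes y\mapsto\epsilon_G(h)y$. Then $\Phi_G(f)$ is the endomorphism $y\mapsto q_Gf(1\otimes y)$ of $Y$. It is an idempotent in a local ring, so it is $0$ or $1$, and it is $1$ exactly when $\Phi_GZ\neq0$.

Using \eqref{eq:mackey} with $J=K=V$, write $f(1\otimes y)=\sum_{d\in\cD_{VV}}f_d(y)$ with $H_V$-homomorphisms $f_d\colon Y\to\Ind_{V_d}^V{}^dY$. Then
\[ \Phi_G(f)=\sum_d q_Gf_d . \]
On the summand indexed by $d$, the map $q_G$ is $h\otimes y\mapsto h\,\epsilon_G(\pi_d)\,y$. Let $D=\supp(d)$. The element $\epsilon_G(\pi_d)$ is either $0$ or a product of generators involving exactly those in $D\cap V$. So if $q_Gf_d$ is invertible, Lemma \ref{lem:key} applies with $R=V$ and $U=V_d$, and $Y$ is $(V_d\cap D^\perp)$-projective. As $Y$ is full, this forces $V\subseteq D^\perp$, that is, $D\subseteq V^\perp$.

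The non-units of $\End(Y)$ form its radical. Therefore
\[ \Phi_G(f)\equiv\sum_{\supp(d)\subseteq V^\perp}q_Gf_d\pmod{\rad\End(Y)} . \]
For the $d$ in this sum, $\epsilon_G(\pi_d)$ depends only on $G\cap V^\perp$. Hence $\Phi_G(f)$ and $\Phi_{G\cap V^\perp}(f)$ are congruent. Each is $0$ or $1$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Suppose that $I(E)=Z_1\oplus Z_2$ with both summands nonzero. Each $Z_i$ has a simple quotient, and on a simple module $H$ acts through one of the $\epsilon_G$. So $\Phi_{G_i}Z_i\neq0$ for some $G_i$. By \eqref{eq:phiI} we have $G_i\cap V^\perp=E$, and Lemma \ref{lem:blind} gives $\Phi_EZ_i\neq0$. Then $Y\cong\Phi_EZ_1\oplus\Phi_EZ_2$ is decomposable, a contradiction.

By \eqref{eq:N}, the vertex $U$ of $I(E)$ lies in $V$. Write $I(E)$ as a summand of $\Ind_U^SX$ and apply $\Phi_E$. By \eqref{eq:phiind} and \eqref{eq:phiI}, $Y$ is a summand of $\Ind_U^VX$, so $U=V$. Once $V$ is known, \eqref{eq:phiI} recovers $E$ and $Y$ from $I(E)$.

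Now let $M$ be any indecomposable module, with vertex $V$. It is a summand of $\Ind_V^SY$ for some indecomposable $Y$, and $Y$ is full by the minimality of $V$. By \eqref{eq:N} and the Krull--Schmidt theorem, $M\cong I(E)$ for some $E$.

(2) The module $X=I_J(V,Y,E)$ is a summand of $\Ind_V^JY$, so $\Ind_J^SX$ is a summand of $N$. It is therefore a sum of some of the $I(E')$, without repetition. By \eqref{eq:phiI}, $I(E')$ occurs exactly when $\Phi_{E'}\Ind_J^SX\neq0$. By \eqref{eq:phiind} this module is $\Phi_{V,E'\cap J}X$. Applying \eqref{eq:phiI} to $W_J$, we see that it is nonzero exactly when $E'\cap J=E$.

The last assertion follows from (2) and from (1) applied to $W_J$.
\end{proof}

The theorem also makes vertices easy to compute.

\begin{Corollary}\label{cor:full}
Suppose that $W$ is irreducible. An indecomposable $H$-module that is neither projective nor full is induced from $H_{S\setminus\{s\}}$ for some $s\in S$. Consequently, a module with simple top is projective or full.
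\end{Corollary}

\begin{proof}
The Coxeter graph is connected and the vertex $V$ is a nonempty proper subset of $S$, so some $s\in S$ lies outside $V\cup V^\perp$. By Theorem \ref{thm:main}(1), the module has the form $\Ind_{S\setminus\{s\}}^SX$. By \eqref{eq:phiind} it has one nonzero quotient on which $\pi_s=0$ and another on which $\pi_s=1$. So its top is not simple. A module with simple top is indecomposable, which gives the second statement.
\end{proof}

\subsection{Induction products}

Call a module $M$ \emph{absolutely indecomposable} if $\End(M)/\rad\End(M)=\Bbbk$. This holds for all indecomposable modules when $\Bbbk$ is algebraically closed. Over any field it holds for cyclic indecomposable $H$-modules. Indeed, the top of a cyclic module is multiplicity-free, so the action on one of its constituents is an algebra homomorphism $\End(M)\to\Bbbk$.

\begin{Theorem}\label{thm:product}
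For $1\leq i\leq k$ let $M_i$ be an indecomposable $H_{n_i}(0)$-module with $n_i\geq1$, and suppose that all but at most one of them are absolutely indecomposable. Then $M_1\boxtimes\cdots\boxtimes M_k$ is a direct sum of $2^r$ pairwise non-isomorphic indecomposable modules, where
\[ r=\#\{i<k : s_{n_i-1}\notin\vx(M_i)\text{ and } s_1\notin\vx(M_{i+1})\}. \]
(A condition on a generator that does not exist counts as satisfied.) If each $M_i$ is projective or full, then $r$ is the number of $i$ for which $M_i$ and $M_{i+1}$ are both projective.
\end{Theorem}

\begin{proof}
Let $H_J=\bigotimes_iH_{n_i}(0)$ and $X=\bigotimes_iM_i$. The algebra $\End(X)=\bigotimes_i\End(M_i)$ is local, so $X$ is indecomposable.

Let $V\subseteq J$ be the union of the shifted vertices of the $M_i$. A tensor product of split epimorphisms is split, so $X$ is $V$-projective. Conversely, suppose that $X$ is $U$-projective, and let $U_i$ be the part of $U$ in the $i$th factor. Restricted to that factor, a module induced from $H_U$ is induced from $H_{U_i}$, and $X$ is a sum of copies of $M_i$. So $M_i$ is $U_i$-projective. Hence $\vx(X)=V$.

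The generator $s_{n_1+\dots+n_i}$ lies in $V^\perp$ exactly when neither of its neighbours lies in $V$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{Example}
The simple module $L_{[1,2]}$ is not projective, so it is full. The modules $L_{[1]}\boxtimes L_{[1,2]}\boxtimes L_{[1]}$ and $L_{[1]}\boxtimes L_{[1]}\boxtimes L_{[1,2]}$ have dimension $20$ and the same characteristic. The first is indecomposable, and the second has two summands.
\end{Example}

\section{Modules for skew shapes}

We now apply Theorem \ref{thm:product} to modules with bases of tableaux.

\subsection{Ribbon words}

Call a word of content $\alpha$ a \emph{ribbon word} if, for each $j<\ell(\alpha)$, the first $j$ precedes the last $j+1$. The words that are not ribbon words span a submodule of $\cM_\alpha$. For the modules to which we apply the next lemma, the simplicity of the top is known; see \cite{CKNO1, KLO, BS}.

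\begin{Lemma}\label{lem:ribbon}
Let $\cB$ be a nonempty set of ribbon words of content $\alpha$ such that the words outside $\cB$ span a submodule of $\cM_\alpha$, and let $Q$ be the quotient. Then $Q$ has the simple top $L_\alpha$. It is isomorphic to $P_\alpha$ if $\cB$ contains every ribbon word, and otherwise it is full and not projective.
\end{Lemma}

\begin{proof}
The module $Q$ is generated by $w=1^{\alpha_1}2^{\alpha_2}\cdots$. Let $\phi\colon Q\to L$ be a nonzero map to a simple module, so that $\phi(w)\neq0$. For $i\notin\cS(\alpha)$ we have $\pi_iw=w$, so $\pi_i$ acts as $1$ on $L$. Let $i=\alpha_1+\dots+\alpha_j\in\cS(\alpha)$. The blocks $j^{\alpha_j}$ and $(j+1)^{\alpha_{j+1}}$ of $w$ can be exchanged using only $\pi_i$ and generators indexed outside $\cS(\alpha)$. The result is not a ribbon word, so it is zero in $Q$, and $\pi_i$ acts as $0$ on $L$. Thus $L=L_\alpha$. Since $\phi$ is determined by $\phi(w)$, the top of $Q$ is $L_\alpha$.

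It follows that $Q$ is a quotient of $P_\alpha$, and it is projective exactly when $|\cB|=\dim P_\alpha$. Given a word, list the positions of its $1$'s in decreasing order, then those of its $2$'s, and so on. This is a bijection from ribbon words to permutations whose descent set is the complement of $\cS(\alpha)$. So there are $\dim P_\alpha$ ribbon words. Corollary \ref{cor:full} finishes the proof.
\end{proof}

When $\alpha_{j+1}\geq2$, we will use the ribbon word
\begin{equation}\label{eq:test}
 1^{\alpha_1}\cdots(j-1)^{\alpha_{j-1}}\,(j+1)^{\alpha_{j+1}-1}\,j^{\alpha_j}\,(j+1)\,(j+2)^{\alpha_{j+2}}\cdots .
\end{equation}

\subsection{Skew dual immaculate functions}

Recall the compositions $a=[a_1,\dots,a_p]$ and $\gamma$ attached to $\alpha/\beta$ in Section \ref{sec:skew}.

\begin{Theorem}\label{thm:skew}\leavevmode
\begin{enumerate}
\item If $\alpha$ is a hook, then $\cV_\alpha\cong P_\alpha$. For every other nonempty $\alpha$, the module $\cV_\alpha$ is indecomposable and is not a summand of any module induced from a proper parabolic subalgebra.
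\item For nonempty compositions $\alpha^1,\dots,\alpha^k$, the module $\cV_{\alpha^1}\boxtimes\cdots\boxtimes\cV_{\alpha^k}$ is a direct sum of $2^r$ pairwise non-isomorphic indecomposable modules, where $r$ is the number of $i$ for which $\alpha^i$ and $\alpha^{i+1}$ are both hooks.
\item If $\gamma$ is a hook, then $\cV_{\alpha/\beta}$ is projective and has $2^p$ indecomposable summands. Otherwise
\[ \cV_{\alpha/\beta}\cong\bigoplus_{\delta\models|a|,\ \cS(\delta)\subseteq\cS(a)}P_\delta\boxtimes\cV_\gamma, \]
and these summands are indecomposable and pairwise non-isomorphic.
\end{enumerate}
In particular, $\cV_{\alpha/\beta}$ is indecomposable if and only if $p=0$, or $p=1$ and $\gamma$ is not a hook.
\end{Theorem}

\begin{proof}
Every $\mathcal Y$-word is a ribbon word. If $\alpha$ is a hook, the converse holds too, since each letter $j\geq2$ occurs only once. Otherwise some $\alpha_{j+1}\geq2$, and \eqref{eq:test} is not a $\mathcal Y$-word. So Lemma \ref{lem:ribbon} gives (1). The modules $\cV_\alpha$ are cyclic, so (2) follows from Theorem \ref{thm:product}.

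By \eqref{eq:skewprod}, $\cV_{\alpha/\beta}$ is a product as in (2), and its first $p$ factors are indexed by the hooks $[a_i]$. This settles the case in which $\gamma$ is a hook. In the other case, Theorem \ref{thm:main}(2) with $V=\emptyset$ shows that $L_{[a_1]}\boxtimes\cdots\boxtimes L_{[a_p]}$ is the sum of the $P_\delta$ listed. Their number is the number of indecomposable summands given by (2), so each $P_\delta\boxtimes\cV_\gamma$ is one of these summands.
\end{proof}

\begin{Example}
Let $\alpha=[3,2,2,2]$. For $\beta=[1,1]$ we have $a=[2,1]$ and $\gamma=[2,2]$, and
\[ \cV_{\alpha/\beta}\cong\bigl(P_{[3]}\boxtimes\cV_{[2,2]}\bigr)\oplus\bigl(P_{[2,1]}\boxtimes\cV_{[2,2]}\bigr), \]
with indecomposable summands of dimensions $105$ and $210$. For $\beta=[3,1]$ we get the indecomposable module $L_{[1]}\boxtimes\cV_{[2,2]}$, of dimension $15$.
\end{Example}

\subsection{Skew Young diagrams}

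Let $\lambda/\mu$ be a skew Young diagram with no empty rows, and let $\alpha$ list its row lengths. The module $X_{\lambda/\mu}$ of \cite{KLO} is the quotient of $\cM_\alpha$ whose basis consists of the standard Young tableaux of shape $\lambda/\mu$. Its characteristic is the skew Schur function $s_{\lambda/\mu}$. Up to isomorphism, these are the modules of the regular Schur labeled skew shape posets.

A \emph{ribbon} is a connected diagram with no $2\times2$ square. By \cite[Proposition 7.3]{KLO}, $X_{\lambda/\mu}$ is indecomposable when $\lambda/\mu$ is connected, and decomposable when two consecutive components are ribbons. Conjecture 7.5 of that paper, verified there for at most six cells, says that it is indecomposable in all remaining cases. This is the case $r=0$ of the next theorem.

\begin{Theorem}\label{thm:young}
The module $X_{\lambda/\mu}$ is a direct sum of $2^r$ pairwise non-isomorphic indecomposable modules, where $r$ is the number of pairs of consecutive connected components of $\lambda/\mu$ that are both ribbons.
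\end{Theorem}

\begin{proof}
By the shuffle rule, $X_{\lambda/\mu}$ is the induction product of the modules of its components, taken from top to bottom. Consider a connected diagram. Consecutive rows share a column, so every standard tableau is a ribbon word. If the diagram is a ribbon, the only column conditions compare the first cell of row $j$ with the last cell of row $j+1$, so every ribbon word is standard. Otherwise some rows $j$ and $j+1$ share two columns. Then \eqref{eq:test} is not standard, as it fails at the next to last cell of row $j+1$. By Lemma \ref{lem:ribbon}, the module of a component is projective for a ribbon, and is full and not projective otherwise. Now apply Theorem \ref{thm:product}.
\end{proof}

\subsection{The other actions on immaculate tableaux}

Three further actions on standard immaculate tableaux were introduced in \cite{NSWVW} and extended to skew shapes in \cite{LOPSWW}. One of them is the module $\cA_{\alpha/\beta}$, in which $\pi_iw=s_i(w)$ if $w_i>w_{i+1}$ and $\pi_iw=w$ otherwise. Its indecomposability is recorded as unknown in \cite[Section 2]{LOPSWW}, already for $\beta=\emptyset$.

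\begin{Theorem}\label{thm:sorting}
Suppose that $\gamma$ is nonempty, and let $t$ be the number of its parts, other than the last, that exceed $1$. Then $\cA_{\alpha/\beta}$ has $t+1$ indecomposable summands if $p=0$, and $2^{p-1}(t+2)$ if $p\geq1$. If $\gamma$ is empty, it has $2^{p-1}$.
\end{Theorem}

\begin{Lemma}\label{lem:pione}
Let $n\geq2$. An indecomposable $H_n(0)$-module on which $\pi_1$ acts as the identity is $L_{[n]}$ or is full.
\end{Lemma}

\begin{proof}
By Corollary \ref{cor:full}, a module that is not full is projective or is induced from some $H_k(0)\otimes H_{n-k}(0)$ with $0<k<n$. In the second case there is a shortest coset representative $u$ such that $s_1u$ is a longer one: take a shuffle that begins with a letter of the first block followed by a letter of the second. Then $\pi_1(\pi_u\otimes x)=\pi_{s_1u}\otimes x\neq\pi_u\otimes x$ for $x\neq0$. In the first case the module is some $P_\delta$, which has the basis of ribbon words by Lemma \ref{lem:ribbon}. If $\delta\neq[n]$, then $\pi_1$ does not fix the ribbon word $1\,2\,1^{\delta_1-1}2^{\delta_2-1}3^{\delta_3}\cdots$.
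\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sorting}]
Reversing the alphabet turns this action into the one of Section \ref{sec:words}. The shuffle rule then gives
\[ \cA_{\alpha/\beta}\cong\cA_\gamma\boxtimes L_{[a_p]}\boxtimes\cdots\boxtimes L_{[a_1]} . \]
By Theorem \ref{thm:product}, it is enough to show that for nonempty $\gamma$ the module $\cA_\gamma$ is the direct sum of $L_{[|\gamma|]}$ and $t$ full, non-projective modules. For $p\geq1$ these contribute $2^p$ and $t\,2^{p-1}$ summands respectively.

The claim is clear if $\gamma$ has one part. Otherwise write $\gamma=[m]\cdot\gamma'$. Every $\mathcal Y$-word begins with $1$, so $\pi_1$ acts as the identity on $\cA_\gamma$. Deleting the first letter shows that $\pi_2,\pi_3,\dots$ act as on $\cA_{\gamma'}\boxtimes L_{[m-1]}$, where the second factor is omitted if $m=1$. So these two modules have the same direct sum decompositions.

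Apply the claim to $\gamma'$, and suppose that $m\geq2$. By Theorem \ref{thm:product}, each full non-projective summand of $\cA_{\gamma'}$ induces to an indecomposable module. The summand $L_{[|\gamma'|]}$ induces to $L_{[|\gamma|-1]}$ plus one more indecomposable module. Thus, for any $m$, the module $\cA_\gamma$ has $t+1$ indecomposable summands, and exactly one of them is $L_{[|\gamma|]}$. The others are full by Lemma \ref{lem:pione}, and so they are not projective.
\end{proof}

\begin{Remark}\label{rem:dual}
Letting $\pi_i$ act on $M^*$ as the transpose of $1-\pi_i$ defines a duality of $H_n(0)$-modules \cite{Fa}. Multiply each dual basis vector $w^*$ by $(-1)^{\operatorname{inv}(w)}$. The duality then reverses every arrow $w\mapsto s_i(w)$ between two tableaux, and it exchanges the eigenvalues $0$ and $1$ on a tableau that lies on no such arrow. It therefore takes $\cV_{\alpha/\beta}$ to the row-strict module of \cite{LOPSWW}, and $\cA_{\alpha/\beta}$ to their fourth module $\overline{\cA}_{\alpha/\beta}$. So Theorems \ref{thm:skew} and \ref{thm:sorting} count the summands for all four actions.
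\end{Remark}

\subsection{Weak Bruhat interval modules}

Jung, Kim, Lee and Oh \cite{JKLO} attach an $H_n(0)$-module to each interval in the left weak order. We use the description of these intervals by Bj\"orner and Wachs \cite[Theorem 6.8]{BW}; see also \cite{KLO}. A poset $\Omega$ on $\{1,\dots,n\}$ is \emph{regular} if, whenever $x\prec z$ and $y$ lies numerically between $x$ and $z$, we have $x\prec y$ or $y\prec z$. The interval modules are the subquotients $M_\Omega$ of $\cM_{[1^n]}$ whose bases are the linear extensions of a regular poset $\Omega$, written as words. Every linear extension is obtained by applying generators to the least one, which we call $\sigma$.

By regularity, the connected components $\Omega_1,\dots,\Omega_k$ of $\Omega$ are intervals of integers. If we list them in increasing order, the shuffle rule gives $M_\Omega\cong M_{\Omega_1}\boxtimes\cdots\boxtimes M_{\Omega_k}$.

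\begin{Theorem}\label{thm:interval}
The module $M_\Omega$ is indecomposable if and only if every $M_{\Omega_i}$ is indecomposable and no two consecutive ones are projective.
\end{Theorem}

\begin{proof}
The $M_{\Omega_i}$ are cyclic. By Corollary \ref{cor:full} and Theorem \ref{thm:product}, it suffices to show that for connected $\Omega$ the module $M_\Omega$ is not induced from a module $X$ for $H_m(0)\otimes H_{n-m}(0)$ with $0<m<n$. Suppose that it is. By \eqref{eq:phiind}, $X$ is the largest quotient of $M_\Omega$ killed by $\pi_m$. This quotient is nonzero, so $\pi_m\sigma\neq\sigma$ and $\sigma_m<\sigma_{m+1}$.

Let $\mathcal C$ be the set of linear extensions whose first $m$ letters are those of $\sigma$ in some order. When $\pi_m$ moves a word it increases the sum of the first $m$ letters, and the other generators preserve the set of these letters. So the linear extensions outside $\mathcal C$ span a submodule, and each $w\in\mathcal C$ is reached from $\sigma$ without using $\pi_m$. Such a word satisfies $w_m\leq\sigma_m<\sigma_{m+1}\leq w_{m+1}$. Hence $\pi_m$ kills the quotient with basis $\mathcal C$, and
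\[ \dim M_\Omega=\binom nm\dim X\geq\binom nm|\mathcal C| . \]
Every linear extension is a shuffle of the first $m$ letters of some $w\in\mathcal C$ with the remaining letters of $w$. Since $\Omega$ is connected, the shuffle that puts the remaining letters first is never a linear extension. Thus $\dim M_\Omega<\binom nm|\mathcal C|$, a contradiction.
\end{proof}

\begin{Remark}
We have not determined which connected regular posets give indecomposable modules. Connectedness alone is not enough. The poset with $3\prec1$ and $3\prec2$ gives the module $\cA_{[2,1]}$, which has two summands.
\end{Remark}

\end{document}
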